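\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Th}{{\bf Theorem.} }
\newcommand{\Lm}{{\bf Lemma.} }
\newcommand{\Def}{{\bf Definition.} }
\newcommand{\Pf}{{\bf Proof.} }
\newcommand{\Co}{{\bf Corollary.} }
\newcommand{\sq}{$\square$}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ba}{{\bf a}}
\newcommand{\cb}{{\bf b}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bB}{{\bf B}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\bO}{{\mathbb O}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Support varieties for quantum groups via the Hopf link.}
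\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Let $\bU$ be Lusztig's quantum group attached to a simple Lie algebra
$\fg$ and to a root of unity whose order $l$ is odd and exceeds the
Coxeter number. Let $\bu\subset\bU$ be the small quantum group. By the
theorem of V.Ginzburg and S.Kumar \cite{GK}, every finite-dimensional
$\bU$-module $M$ has a support variety $|\bu|_M$ inside the nilpotent
cone $\cN\subset\fg$.

V.Ostrik \cite{O1} proved two general theorems about these varieties.
The first says that if $|\bu|_M$ has codimension $2a$ then $\dim M$ is
divisible by $l^a$, up to an explicit constant (Theorem \ref{dim}). The
second says that the supports of all modules in a linkage class lie in
the closure of a certain Richardson orbit (Theorem \ref{est}). From
these he obtained the supports of Weyl modules (Theorem \ref{weyl}) and
of tilting modules in type $A$ (Theorem \ref{til}). In this note we
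give simpler proofs of the two general theorems and deduce both
applications.

The harder theorem is the second. The proof in \cite{O1} is an
induction on the highest weight. It locates $L(\lambda)$ among the
composition factors of the higher induced modules $H^i(w\cdot\lambda)$,
computes the cohomology rings of parabolic subalgebras, and follows
supports through a pair of spectral sequences and a direct image of
equivariant sheaves. As far as we know, the later treatments
\cite{NPV} (in characteristic $p$) and \cite{BNPP} keep this plan, and
\cite{DNP} quotes the result.

We argue differently. The open Hopf link coloured by a module $V$ is an
endomorphism of $L(\lambda)$ which factors through
$L(\lambda)\otimes V\otimes V^*$. It is a scalar, equal to the value of
the character of $V$ at a point of the torus. So it is enough to find
{\em one} module $V$ with small support whose character does not vanish
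at this point, and linear independence of characters supplies one.
Since characters are Weyl group invariant, the point can be moved to
standard position at no cost. Thus we need no induction on weights, no
information on higher induced modules beyond Kempf vanishing, no
cohomology ring of a parabolic subalgebra, and no sheaves. For the
first theorem we keep Ostrik's idea of studying the graded dimension
over the Borel subalgebra. His use of complexity, graded resolutions
and growth of Taylor coefficients is replaced by one application of the
Hilbert--Serre theorem.

The value of the Hopf link is classical, see \cite{D} and \cite{BK},
\S 3.3. The closest use of it known to us is in \cite{GR}, which
concerns projective $V$ and simple projective objects. We have not seen
it used to bound support varieties. Lemma \ref{ind} is a version of a
known estimate for induced modules, see \cite{O1}, \S 5, \cite{NPV} and
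\cite{Dr}; we give a short proof. Euler series as in Lemma \ref{hil}
are familiar in commutative algebra, see \cite{ABS}. Our proof of
Theorem \ref{est} needs a non-symmetric braiding, so it does not give
the analogue in characteristic $p$ which is remarked on in \cite{O1}
and proved in \cite{NPV}.

\section{Preliminaries.}

\subsection{}
We work over $\BC$; extending scalars from the cyclotomic field changes
none of the statements. Let $G$ be the simply connected group with Lie
algebra $\fg$. We write $X$, $X_+$, $R$, $R_+$, $W$, $\rho$, $h$ for
the weights, dominant weights, roots, positive roots, Weyl group,
half-sum of positive roots and Coxeter number. The simple roots are
$\alpha_i$, $i\in I$, and $m=|R_+|$. The invariant form $(\,,)$ has
$(\alpha,\alpha)=2$ on short roots. Let $T=\Hom(X,\BC^*)$ be the
maximal torus, $B$ the negative Borel subgroup, and $\fn$ the Lie
algebra of its unipotent radical. For $J\subset I$ let $R_J$ be the
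root subsystem generated by the $\alpha_j$, $j\in J$, and let
$\fu_J\subset\fn$ be the nilradical of the corresponding parabolic
subalgebra. The cone $G\cdot\fu_J$ is closed and irreducible, of
dimension at most $2\dim\fu_J$.

\subsection{}
Let $\xi$ be a root of unity of odd order $l>h$, with $3\nmid l$ in
type $G_2$. We fix a logarithm of $\xi$, so that rational powers of
$\xi$ make sense. Let $\bU$ be the quantum group with divided powers
\cite{Lu} at $\xi$, with $K_i^l=1$. Here $K_i$ acts on weight $\mu$ by
$\xi^{(\alpha_i,\mu)}$, and
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
$$
Let $\bB\subset\bU$ and $\cb\subset\bu$ be the negative Borel
subalgebras. Then $\cb=\bn\rtimes\Gamma$, where the algebra $\bn$ is
generated by the $F_i$ and the finite group $\Gamma$ by the $K_i$.

All modules below are finite-dimensional, except for cohomology rings
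and modules over them. Modules over $\bU$ and $\bB$ are $X$-graded and
of type {\bf 1}, and $\Ext_\bU$, $\Ext_\bB$ are computed in the
categories of all integrable modules. Let $\cC$ be the category of
$\bU$-modules, with simple objects $L(\lambda)$, $\lambda\in X_+$. The
Frobenius map turns a $G$-module into a $\bU$-module on which $\bu$
acts trivially. The rest of this section lists the standard facts that
we use.

\subsection{}
\label{gk}
By \cite{GK} we have $H^\bullet(\bu)=\BC[\cN]$ and
$H^\bullet(\cb)=\BC[\fn]$, equivariantly for $G$ and $B$, with linear
functions in cohomological degree $2$. Restriction from $\bu$ to $\cb$
is restriction of functions. The coordinate $x_\alpha$ on the root
space $\fg_{-\alpha}\subset\fn$ has degree $l\alpha$ for the natural
$X$-grading of $H^\bullet(\cb)=H^\bullet(\bn)^\Gamma$. For any
$\cb$-module $A$ the $H^\bullet(\cb)$-module $H^\bullet(\cb,A)$ is
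finitely generated, see \cite{MPSW}, \S 6.

\subsection{}
\label{hs}
There are Hochschild--Serre spectral sequences (see \cite{GK}, \S 5,
and cf.\ \cite{J}, I.6.6)
$$
H^p(G,\Ext^q_\bu(A,A'))\Rightarrow\Ext^{p+q}_\bU(A,A'),
$$
$$
H^p(B,\Ext^q_\cb(A,A'))\Rightarrow\Ext^{p+q}_\bB(A,A'),
$$
natural in $A'$ with respect to Yoneda composition. As $G$ is
reductive, the first one says that restriction identifies
$\Ext_\bU^\bullet$ with $(\Ext_\bu^\bullet)^G$. The second one lies in
the strip $0\le p\le m$, because $H^p(B,-)=H^p(\fn,-)^T$.

\subsection{}
\label{kempf}
Let $\Ind$ be induction from $\bB$ to $\bU$. For $\lambda\in X_+$ the
character of $H^0(\lambda)=\Ind\BC_\lambda$ is given by Weyl's formula,
and $R^i\Ind\BC_\lambda=0$ for $i>0$, see \cite{APW}, \cite{RH}. Let
$N$ be a $\bB$-module all of whose weights are dominant. It follows
that $R^i\Ind N=0$ for $i>0$ and that
$\ch\Ind N=\sum_\mu\dim N_\mu\,\ch H^0(\mu)$. Hence the counit
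$\varepsilon:\Ind N\to N$ induces isomorphisms
$$
\Ext^\bullet_\bU(A,\Ind N)\simeq\Ext^\bullet_\bB(A,N),\qquad A\in\cC .
$$
The Steinberg module $L((l-1)\rho)$ is a free $\bn$-module of rank one,
generated by its highest weight vector, see \cite{APW2}.

\subsection{}
\label{braid}
The category $\cC$ has a braiding $c_{A,A'}:A\otimes A'\to A'\otimes A$,
see \cite{Lu}, 32.1.5. On vectors $x,y$ of weights $\lambda,\mu$ it is
$$
c_{A,A'}(x\otimes y)=\xi^{-(\lambda,\mu)}\,\Theta(y\otimes x).
$$
Here $\Theta-1\otimes1$ is a sum of terms which strictly lower the
weight in the first factor and strictly raise it in the second. If
$V\in\cC$ has a basis of vectors $y_j$ of weights $\mu_j$, then the
following maps $\BC\to V\otimes V^*$ and $V\otimes V^*\to\BC$ are
$\bU$-linear:
$$
\mathrm{coev}(1)=\sum_jy_j\otimes y_j^*,\qquad
\mathrm{ev}(y_j\otimes\phi)=\xi^{-2(\rho,\mu_j)}\phi(y_j).
$$

\subsection{}
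\label{link}
A linkage class $\Omega\subset X$ is an orbit of $W\ltimes l\BZ R$
under the dot action. A module belongs to $\cC(\Omega)$ if the highest
weights of its composition factors lie in $\Omega$. For
$\lambda\in\Omega\cap X_+$ we have $H^0(\lambda)\in\cC(\Omega)$, see
\cite{APW}, \cite{An2}. This last fact is needed only in Section 6.

\section{Support varieties.}

\subsection{}
Let $\ba$ be $\bu$ or $\cb$, and let $A$ be an $\ba$-module. For
$f\in H^\bullet(\ba)$ put $f_A=f\otimes\id_A\in\Ext^\bullet_\ba(A,A)$.

\Def {\em We say that $f$ kills $A$ if $f_A=0$. The support variety
$|\ba|_A$ is the zero set of the ideal of all $f$ which kill $A$.}

\subsection{}
\label{sup}
The following properties are formal.

(i) If $f$ kills $A$, then it kills every direct summand of every
module $A\otimes A'$.

(ii) If $f$ kills a submodule $A'\subset A$ and $g$ kills $A/A'$, then
$fg$ kills $A$. So the support of a module is contained in the union of
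the supports of its composition factors.

(iii) For $M\in\cC$ the map $f\mapsto f_M$ is $G$-equivariant and
commutes with restriction to $\cb$. So $|\bu|_M$ is a union of
nilpotent orbits, and $|\cb|_M\subset|\bu|_M\cap\fn$.

\section{Divisibility of dimensions.}

\subsection{}
\label{dim}
Put $d_R=\prod_{\alpha\in R_+}\langle\rho,\check\alpha\rangle$. This is
also the product of the heights $\hgt\alpha$ of the positive roots,
since a root system and its dual have the same heights.

\Th {\em If $0\ne M\in\cC$ and $|\bu|_M$ has codimension $2a$ in $\cN$,
then $l^a$ divides $d_R\dim M$.}

In particular $l^a$ divides $\dim M$ when $l$ is prime.

\subsection{}
\label{hil}
Give a weight $\mu$ the degree $\lfloor\langle\mu,\check\rho\rangle\rfloor$,
so that adding a positive root $\alpha$ raises the degree by
$\hgt\alpha$. Let $\dim_t$ be the resulting graded dimension. The PBW
basis shows that $\dim_t\bn^*$ equals
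$$
p(t)=\prod_{\alpha\in R_+}\frac{1-t^{l\hgt\alpha}}{1-t^{\hgt\alpha}}.
$$

\Lm {\em The poles of $\dim_tM/p(t)$ in $\BC^*$ have order at most
$\dim|\cb|_M$.}

\Pf Let $\bn_+$ be the augmentation ideal of $\bn$. The bar complex
computing $H^\bullet(\bn,M)$ has terms $\Hom(\bn_+^{\otimes i},M)$, of
graded dimension $(p(t)-1)^i\dim_tM$. Since $p(0)=1$, we may take the
Euler characteristic in $\BZ((t))$:
$$
\dim_tH^{ev}(\bn,M)-\dim_tH^{odd}(\bn,M)=\dim_tM/p(t).
$$
Let $f\in\BC[\fn]$ act on $H^\bullet(\bn,M)$ by composition with $f_M$.
Then $x_\alpha$ has degree $l\hgt\alpha>0$, and the support of this
module lies in $|\cb|_M$. The module is finitely generated by \ref{gk},
because $H^\bullet(\bn,M)=\bigoplus_\chi H^\bullet(\cb,M\otimes\chi)$,
the sum over the characters of $\Gamma$. By the Hilbert--Serre theorem
(\cite{BH}, 4.4.1), a finitely generated graded $\BC[\fn]$-module of
Krull dimension $c$ has Hilbert series
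$g(t)/\prod_{j=1}^c(1-t^{e_j})$, with $g$ a Laurent polynomial and
$e_j>0$. Apply this to $H^{ev}$ and $H^{odd}$, and note that
$1-t^{e_j}$ has simple zeros. \sq

\subsection{}
\label{van}
{\bf Proof of the Theorem.} For every nilpotent orbit $\bO$ one has
$\dim(\bO\cap\fn)=\frac12\dim\bO$, see \cite{CG}, 3.3.7. As
$\dim\cN=2m$, property \ref{sup} (iii) gives $\dim|\cb|_M\le m-a$.

Put $d(t)=\prod_{\alpha\in R_+}(1-t^{\hgt\alpha})/(1-t)$. At each
$l$-th root of unity other than $1$, the polynomial $d(t)p(t)$ vanishes
to order $m$. By Lemma \ref{hil}, $d(t)\dim_tM$ vanishes there to order
at least $a$. Hence it is divisible in $\BZ[t,t^{-1}]$ by the monic
polynomial $(1+t+\dots+t^{l-1})^a$. Now put $t=1$. \sq

All heights are less than $l$, so $d(\xi)\ne0$. Thus we have also
proved the following.

\Co {\em $\dim_tM$ vanishes at $t=\xi$ to order at least $a$.}

\section{The support of a linkage class.}

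\subsection{}
\label{est}
For $\lambda\in X$ put
$R_\lambda=\{\alpha\in R\mid\langle\lambda+\rho,\check\alpha\rangle\in l\BZ\}$.
Up to $W$-conjugacy it depends only on the linkage class of $\lambda$.

\Th {\em Let $\Omega$ be the linkage class of $\lambda$, and suppose
that some $W$-conjugate of $R_\lambda$ contains $R_J$. Then
$|\bu|_M\subset G\cdot\fu_J$ for every $M\in\cC(\Omega)$.}

{\em Remark.} The statement in \cite{O1} is the case where $R_\lambda$
is conjugate to $R_J$. Such a $J$ exists whenever $l$ is not divisible
by a bad prime, for example when $l$ is prime; see \cite{BNPP}, where
the other $l$ are also discussed.

\subsection{}
\label{hopf}
We view characters as functions on $T$. Define $s_\lambda\in T$ by
$$
s_\lambda(\mu)=\xi^{-2(\lambda+\rho,\mu)},\qquad\mu\in X.
$$
This element has finite order, and $s_\lambda(\alpha)=1$ for
$\alpha\in R_\lambda$.

\Lm {\em Let $\lambda\in X_+$ and $V\in\cC$. If
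$\ch V(s_\lambda)\ne0$, then $|\bu|_{L(\lambda)}\subset|\bu|_V$.}

\Pf Put $L=L(\lambda)$. The open Hopf link is the endomorphism
$$
z=(\id_L\otimes\mathrm{ev})\circ(c_{V,L}c_{L,V}\otimes\id_{V^*})\circ
(\id_L\otimes\mathrm{coev})
$$
of $L$. Let $v\in L$ be a highest weight vector, and use the notation
of \ref{braid}. Raising operators annihilate $v$, so
$c_{L,V}(v\otimes y_j)=\xi^{-(\lambda,\mu_j)}y_j\otimes v$. Applying
$c_{V,L}$ gives $\xi^{-2(\lambda,\mu_j)}v\otimes y_j$ plus terms whose
second factor has weight greater than $\mu_j$. These terms pair to zero
with $y_j^*$. Therefore
$$
z(v)=\sum_j\xi^{-2(\lambda,\mu_j)-2(\rho,\mu_j)}\,v=\ch V(s_\lambda)\,v .
$$
So $z$ is invertible, and $L$ is a direct summand of
$L\otimes V\otimes V^*\simeq V\otimes L\otimes V^*$. Now use
\ref{sup} (i). \sq

\subsection{}
\label{char}
\Lm {\em Let $s\in T$ have finite order, and let $N$ be a $\bB$-module
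with $\ch N(s)\ne0$. Then there is $\nu\in X$ such that all weights of
$N\otimes\BC_\nu$ are dominant and the character of
$\Ind(N\otimes\BC_\nu)$ does not vanish at $s$.}

\Pf Put $\delta=\prod_{\alpha\in R_+}(1-e^{-\alpha})$, and let
$D:\BZ[X]\to\BZ[X]^W$ be Weyl's operator
$D(\varphi)=\sum_{w\in W}w(\varphi/\delta)$. We say ``for large $\nu$''
to mean that all $\langle\nu,\check\alpha_i\rangle$ exceed some bound.
For large $\nu$ the character in question is $D(e^\nu\ch N)$, by
\ref{kempf}. Suppose that it vanishes at $s$ for large $\nu$. By
linearity so does $D(\delta e^\nu\ch N)=\sum_ww(e^\nu\ch N)$, that is,
$$
\sum_{w\in W}\ch N(ws)\cdot(ws)(\nu)=0\qquad\text{for large }\nu .
$$
The left side is periodic in $\nu$, since $s$ has finite order. So it
vanishes for all $\nu\in X$. But distinct points of $Ws$ are distinct
characters of the group $X$, hence are linearly independent, and the
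coefficient of $s$ is $|\mathrm{Stab}_W(s)|\ch N(s)\ne0$. This is a
contradiction. \sq

\subsection{}
\label{st}
In the Steinberg module, the weight spaces with weights outside
$(l-1)\rho+\BZ R_J$ span a $\bB$-submodule. Let $N_J$ be the quotient.

\Lm (i) {\em If $s\in T$ is trivial on $R_J$, then $\ch N_J(s)\ne0$.}

(ii) {\em Every $f\in\BC[\fn]$ which vanishes on $\fu_J$ kills $N_J$.}

\Pf (i) The value is $s((l-1)\rho)\dim N_J$.

(ii) Let $\cb_J=\bn_J\rtimes\Gamma$ be the quotient Hopf algebra of
$\cb$ obtained by setting $F_i=0$ for $i\notin J$. By \ref{kempf},
$N_J$ is a $\cb_J$-module which is free over $\bn_J$. So it is
projective over $\cb_J$, and it is killed by every class inflated from
$H^2(\cb_J)$. The bar complexes of $\bn$ and $\bn_J$ coincide in all
$X$-degrees lying in $\BZ R_J$. Hence the classes $x_\alpha$,
$\alpha\in R_J\cap R_+$, are inflated from $H^2(\cb_J)$. They generate
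the ideal of $\fu_J$. \sq

\subsection{}
\label{ind}
\Lm {\em Let $N$ be a $\bB$-module whose weights are dominant, and put
$V=\Ind N$. Let $S\subset H^{2d}(\bu)$ be a $G$-submodule whose
elements, restricted to $\cb$, kill $N$. Then $f^{m+1}$ kills $V$ for
every $f\in S$.}

\Pf Regard $S$ as a $\bU$-module through the Frobenius map. By
\ref{hs}, the inclusion of $S$ in $H^{2d}(\bu)$ is the restriction of a
class $\zeta\in\Ext^{2d}_\bU(S,\BC)$. For a module $A$ over $\bU$ or
$\bB$ put
$$
\zeta^k_A=\zeta^{\otimes k}\otimes\id_A\in\Ext^{2dk}(S^{\otimes k}\otimes A,A).
$$
Restricted to $\bu$ or $\cb$, this is the linear map
$f_1\otimes\dots\otimes f_k\mapsto(f_1\cdots f_k)_A$.

The class $\zeta_N^{m+1}$ is the composite of the $m+1$ classes
$\id_{S^{\otimes k}}\otimes\,\zeta^1_N$, $0\le k\le m$. Each of them
restricts to zero on $\cb$. So composition with it is zero on the
second page of the spectral sequence for $\bB$ in \ref{hs}, and
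therefore raises the filtration degree $p$ on $\Ext_\bB^\bullet$ by at
least one. As $0\le p\le m$, we get $\zeta_N^{m+1}=0$. Consequently
$$
\varepsilon\circ\zeta_V^{m+1}=\zeta_N^{m+1}\circ(\id\otimes\,\varepsilon)=0
$$
over $\bB$, and $\zeta_V^{m+1}=0$ over $\bU$ by \ref{kempf}. It remains
to restrict to $\bu$. \sq

\subsection{}
{\bf Proof of the Theorem.} By \ref{sup} (ii) we may assume that
$M=L(\mu)$ with $\mu\in\Omega$. Choose $w\in W$ with
$wR_\mu\supset R_J$. Then $ws_\mu$ is trivial on $R_J$. Lemmas
\ref{st} (i) and \ref{char} give a module $V=\Ind(N_J\otimes\BC_\nu)$
with $\ch V(s_\mu)=\ch V(ws_\mu)\ne0$. By Lemma \ref{hopf},
$|\bu|_M\subset|\bu|_V$.

Let $S$ be any homogeneous component of the ideal of $G\cdot\fu_J$ in
$\BC[\cN]$. Its elements kill $N_J\otimes\BC_\nu$, by Lemma
\ref{st} (ii) and \ref{sup} (i). By Lemma \ref{ind} they vanish on
$|\bu|_V$. Hence $|\bu|_V\subset G\cdot\fu_J$. \sq

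\section{Applications.}

\subsection{}
\label{weyl}
\Th {\em Let $\lambda\in X_+$, and let $R_\lambda$ be $W$-conjugate to
$R_J$. Then $|\bu|_{H^0(\lambda)}=G\cdot\fu_J$.}

\Pf We follow \cite{O1}. Theorem \ref{est} and \ref{link} give the
inclusion $\subset$. By Weyl's formula, $\dim_tH^0(\lambda)$ is a power
of $t$ times
$$
\prod_{\alpha\in R_+}
\frac{1-t^{\langle\lambda+\rho,\check\alpha\rangle}}
{1-t^{\langle\rho,\check\alpha\rangle}} .
$$
This vanishes at $\xi$ to order exactly
$|R_\lambda\cap R_+|=m-\dim\fu_J$. By Corollary \ref{van},
$\dim|\bu|_{H^0(\lambda)}\ge2\dim\fu_J\ge\dim G\cdot\fu_J$. Equality of
the varieties follows because $G\cdot\fu_J$ is irreducible. \sq

The proof uses only the character of $H^0(\lambda)$, so it applies to
the Weyl module too.

\subsection{}
\label{cell}
Now let $G=SL_{n+1}$. Let $Q(\lambda)$ be the indecomposable tilting
module of highest weight $\lambda\in X_+$, see \cite{An1}. Two dominant
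weights lie in the same {\em weight cell} if the corresponding tilting
modules generate the same thick tensor ideal. By \ref{sup} (i), the
variety $|\bu|_{Q(\lambda)}$ depends only on the weight cell of
$\lambda$.

Write $\lambda+\rho$ as a set of $n+1$ distinct integers, defined up to
a common shift. Call a subset a {\em chain} if any two of its elements
differ by at least $l$. Let $\pi(\lambda)=(p_1,p_2,\dots)$ be the
partition of $n+1$ for which $p_1+\dots+p_k$ is the largest size of a
union of $k$ chains. For a partition $p$, let $\bO_p$ be the nilpotent
orbit whose Jordan type is the transpose of $p$. As in \cite{O1}, we
quote two facts.

(i) The weight cells are the fibres of $\pi$, and Lusztig's bijection
between cells and nilpotent orbits sends $\pi^{-1}(p)$ to $\bO_p$. See
\cite{O2} and \cite{Shi}, or the account in \cite{Ha}.

(ii) If $R_J$ has type $A_{p_1-1}\times A_{p_2-1}\times\cdots$, then
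$G\cdot\fu_J=\overline{\bO}_p$, see \cite{CM}, 7.2.3.

\subsection{}
\label{til}
\Th {\em In type $A_n$ we have
$|\bu|_{Q(\lambda)}=\overline{\bO}_{\pi(\lambda)}$ for all
$\lambda\in X_+$. In other words, the support varieties of tilting
modules realize Lusztig's bijection.}

\Pf Fix a partition $p$. By \ref{cell} and Theorem \ref{weyl} it
suffices to find one $\lambda$ such that $\pi(\lambda)=p$, the system
$R_\lambda$ has type $A_{p_1-1}\times A_{p_2-1}\times\cdots$, and
$H^0(\lambda)$ is simple. Indeed, in that case
$Q(\lambda)=H^0(\lambda)$.

List the parts of $p$ as $q_1,\dots,q_r$ with the odd parts first; note
that $r\le n+1<l$. Let $\lambda+\rho$ consist of the integers
$$
x_{ij}=i+lj,\qquad 1\le i\le r,\quad -q_i/2\le j<q_i/2 .
$$
Then $R_\lambda$ has the required type. Each row ($i$ fixed) is a chain
of size $q_i$. A chain meets each column ($j$ fixed) at most once, so a
union of $k$ chains meets it at most $k$ times. The ranges of $j$ are
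nested, so the $k$ longest rows contain, from each column, either $k$
elements or all of them. Thus $\pi(\lambda)=p$.

The mean $c_i$ of the $i$-th row is $i$ for odd $q_i$ and $i-l/2$ for
even $q_i$. Since odd parts come first, any two means differ by less
than $l$. Choose $c$ with $|c_i-c|\le l/2$ for all $i$.

Let $\mu$ be dominant and linked to $\lambda$. Then $\mu+\rho$ consists
of distinct integers $y_{ij}=x_{ij}+la_{ij}$ with $a_{ij}\in\BZ$ and
$\sum a_{ij}=0$. Ordering each row increasingly, we may assume that
$a_{ij}$ is nondecreasing in $j$. Then
$\sum_j(x_{ij}-c_i)a_{ij}\ge0$ by Chebyshev's sum inequality, and so
$$
\sum y_{ij}^2-\sum x_{ij}^2\ \ge\
\sum\bigl(2l(c_i-c)a_{ij}+l^2a_{ij}^2\bigr)\ \ge\ 0 .
$$
This excludes $\mu<\lambda$, which would force
$|\mu+\rho|<|\lambda+\rho|$. By \ref{link}, $H^0(\lambda)$ is simple.
\sq

{\em Remark.} The reduction to one simple module in each cell is that
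of \cite{O1}; the centred choice of $\lambda$ lets us do without
Jantzen's irreducibility criterion. For other types the theorem is due
to R.Bezrukavnikov \cite{Be}.

\end{document}
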